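# The Minimax Cost of Unknown Correlation in Locally Private Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk of locally private estimation of a $d$-dimensional Gaussian mean when the covariance is unknown, for every profile of covariance eigenvalues. The result covers differential privacy, Rényi privacy of every order in $(1,2]$, and communication constraints, with arbitrary interaction. For $\varepsilon$-differential privacy with $\varepsilon\le d$, and eigenvalue bounds $\lambda_1\ge\dots\ge\lambda_d$ of sum one, the risk is
$$\frac1n+\frac{(\sum_j\sqrt{\lambda_j})^2+d\cdot\min\{\sum_j\lambda_je^{-\rho_j}:\rho\ge0,\ \sum_jj\rho_j\le n\varepsilon^2/d\}}{n\min\{\varepsilon,\varepsilon^2\}},$$
up to numerical constants in the risk and the sample size, once $n\min\{1,\varepsilon^2\}\gtrsim d\log^5n$. One protocol attains this rate for all profiles simultaneously. Privacy definitions that give the same rates for independent coordinates give polynomially different rates under unknown correlation. The lower bound replaces the data distribution by a random hyperplane slice of it.

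## 1 Introduction

Local privacy is expensive in high dimensions. Duchi and Rogers [11], building on communication lower bounds [20, 14, 7], show that it reduces the effective sample size for estimating $d$ independent means from $n$ to $n\min\{\varepsilon,\varepsilon^2,d\}/d$. Neither interaction nor a relaxation to Rényi or KL privacy avoids this loss. They also observe that the factor $d$ can disappear when the coordinates are correlated in a known way. They identify the use of correlation as a major open question for private and information-constrained estimation, and ask for complexity measures that reflect the problem at hand.

Correlations are rarely known in advance, and a protocol must learn them through the same restricted channel. The question is therefore how much correlation $n$ users can learn and exploit. We answer it for Gaussian mean estimation. Reducing the effect of the $j$th principal component by a constant factor costs about $jd/\varepsilon^2$ users. The variance that remains after the best allocation of users pays the full factor $d$.

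Existing local theories do not describe this cost. Fisher information bounds [3] must hold for a protocol tuned to the true parameter, and such a protocol already knows the covariance. The local theory of Duchi and Ruan [12] centers on one-dimensional functionals. Chen, Li, Rakhlin and Simchi-Levi [9] characterize private regression for general designs up to polynomial factors in $d$, which are the factors at issue here. In the central model, Dagan et al. [10] identify the role of $\operatorname{tr}\Sigma^{1/2}$ when the covariance $\Sigma$ is known, and Gaucher et al. [15] show that an unknown covariance can force dependence on the dimension.

Mutual information bounds cannot give the answer either. We show that the risk depends on a constraint through two numbers: the information $b$ that a user releases on average, and the size $s$ of an informative message. For isotropic data only $b$ matters. The rate at which a protocol learns correlation is proportional to $bs$.

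Our lower bound compares the data distribution with a version supported on a random hyperplane. The two are mutually singular, but a constrained protocol behaves similarly on both. The analytic idea comes from Klartag and Regev [18], who use hypercontractivity to show that a random equator samples every large subset of the sphere. We develop a version for affine slices and Rényi information that adds across blocks of the spectrum. Our protocol combines spherical-cap randomizers [6, 1], recursive preconditioning as in Kamath et al. [17], and a modification of the anisotropic noise allocation of [2, 10].

**Notation.** The letters $c,C$ denote positive numerical constants that may change between occurrences, and $\lesssim,\asymp$ hide such constants. We write $\Lambda=\log n$, $\log^+=\max\{\log,0\}$, $Pq=\int q\,dP$ and $\|x\|_M^2=x^\top Mx$. The Rényi divergence of order $\alpha$ is $\mathsf D_\alpha$. Eigenvalues are listed in decreasing order.

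## 2 Problem setting and main results

### 2.1 Local privacy, communication, and interactivity

There are $n$ users, and user $i$ holds $X_i\in\mathbb R^d$. They write on a public blackboard. The board and public coins determine who writes next, and a user may write many times. Such protocols can be exponentially stronger than *sequential* ones, in which each user writes once [16].

We assume that the protocol halts almost surely and that each message has a density with respect to a measure depending only on the past. Grouping these densities by user, the transcript $Z$, including the public coins, has law
$$Q(dz\mid x_1,\dots,x_n)=\prod_{i=1}^nq_i(z,x_i)\,\mu(dz).\tag{1}$$

We consider three models and attach a pair $(b,s)$ to each. Below, $x$ and $x'$ range over samples that differ in one entry.

| Model | Requirement | Parameters |
|---|---|---|
| Differential privacy | $Q(\cdot\mid x)\le e^\varepsilon Q(\cdot\mid x')$ | $b=\min\{\varepsilon,\varepsilon^2\}$, $s=\max\{1,\varepsilon\}$ |
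| Rényi privacy, $1<\alpha\le2$ | $\mathsf D_\alpha(Q(\cdot\mid x)\,\Vert\,Q(\cdot\mid x'))\le b$ | $s=\max\{b,1/(\alpha-1)\}$ |
| Communication | each user writes at most $b\in\mathbb N$ bits | $s=b$ |

In every case $s\ge\max\{1,b\}$. The lower bound uses only (1) and the following property.

**Assumption A1.** Whenever the inputs are independent, with any laws $P_1,\dots,P_n$, the posterior densities $f_i=q_i(Z,\cdot)/P_iq_i(Z,\cdot)$ satisfy
$$\mathbb E\int f_i^{1+1/s}\,dP_i\le e^{b/s}.$$

Equivalently, the joint law of $(X_i,Z)$ has Rényi divergence of order $1+1/s$ at most $b$ from the product of its marginals.

All three models satisfy A1. For Rényi privacy, this follows from joint convexity of $(P,P')\mapsto\int(dP/dP')^\alpha dP'$ and monotonicity in the order. Differential privacy implies $\mathsf D_2\le\min\{\varepsilon,\varepsilon^2\}$ [8]. For communication, $q_i\le1$, so
$$\mathbb E\int f_i^2\,dP_i\le\int\prod_{i'\ne i}P_{i'}q_{i'}\,d\mu\le2^b.$$
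The last inequality holds because replacing the bits of user $i$ by fair coins gives a protocol whose $i$th factor is at least $2^{-b}$.

### 2.2 Minimax rates

A *profile* is a sequence $\lambda_1\ge\dots\ge\lambda_d\ge0$ with sum one. Let
$$\mathcal P_\lambda=\{\mathsf N(\theta,\Sigma):\ \|\theta\|\le1,\ \lambda_j(\Sigma)\le\lambda_j\text{ for all }j\}.$$
The eigenvectors are unrestricted, and $\Sigma$ may be singular. Define
$$A_\lambda=\sum_j\sqrt{\lambda_j},\qquad D_\lambda(R)=\min\Big\{\sum_j\lambda_je^{-\rho_j}:\ \rho_j\ge0,\ \sum_jj\rho_j\le R\Big\}.$$
The function $D_\lambda$ resembles the Gaussian distortion-rate function, except that the $j$th component has price $j$.

**Theorem 1.** *There are numerical constants $c,C$ for which the following holds in each of the three models. Let $n\ge2$, set $R=nbs/d$, and assume*
$$s\le d,\qquad nb/s\ge Cd\log^5n.\tag{2}$$

*(a) For every profile, every fully interactive protocol and every estimator,*
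$$\sup_{P\in\mathcal P_\lambda}\mathbb E\|\hat\theta-\theta\|^2\ \ge\ c\left(\frac1n+\frac{A_\lambda^2+d\,D_\lambda(CR)}{nb}\right).$$

*(b) There are a sequential protocol with $O(\log n)$ rounds and an estimator, neither depending on $\lambda$, such that for every profile,*
$$\sup_{P\in\mathcal P_\lambda}\mathbb E\|\hat\theta-\theta\|^2\ \le\ C\left(\frac1n+\frac{A_\lambda^2+d\,D_\lambda(cR)}{nb}\right).$$

The terms $1/n$ and $A_\lambda^2/(nb)$ are unavoidable even when $\Sigma$ is known. The remaining term is the cost of not knowing it. The flat profile gives $d/(nb)$, which is the rate of [11] for variance $1/d$ per coordinate.

Write $\mathfrak M_n$ for the minimax risk over protocols and estimators. The next two corollaries assume (2).

**Corollary 1 (low rank).** *If $\lambda_1=\dots=\lambda_k=1/k$, then*
$$\mathfrak M_n\asymp\frac1n+\frac{k+d\exp(-\Theta(nbs/(dk^2)))}{nb}.$$

Indeed, $\frac12e^{-4R/k^2}\le D_\lambda(R)\le e^{-R/k^2}$. For the upper bound take $\rho_j=R/k^2$ for $j\le k$. For the lower bound apply Jensen's inequality to the indices $k/2\le j\le k$. Thus even exact low rank does not improve the differentially private rate until $n\gtrsim dk^2/\varepsilon^2$. After that point the factor $d$ decays exponentially.

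**Corollary 2 (polynomial decay).** *If $\lambda_j\propto j^{-\gamma}$ with $\gamma>2$, then, with constants depending on $\gamma$,*
$$\mathfrak M_n\asymp\frac1n+\frac1{nb}\left(1+d\Big(\frac d{nbs}\Big)^{(\gamma-1)/2}\right).$$

Here $A_\lambda\asymp1$. The choice $\rho_j=\gamma\log^+(c\sqrt R/j)$ gives $D_\lambda(R)\lesssim R^{-(\gamma-1)/2}$. This is tight for $R\le cd^2$, since a constant fraction of the indices in $[2\sqrt R,4\sqrt R]$ must have $\rho_j\le1$. For larger $R$ the term is negligible.

**Corollary 3 (the privacy definition matters).** *Let $d=k^2$ and $n=\lceil k^3\log^6k\rceil$ with $k$ large, and take the profile of Corollary 1. Under $1$-differential privacy, or Rényi privacy of order $2$ and level $1$, we have $\mathfrak M_n\asymp d/n$. Under Rényi privacy of order $1+1/k$ and level $1$, we have $\mathfrak M_n\asymp\sqrt d/n$.*

This is Corollary 1 with $b=1$ and $s\in\{1,k\}$. Protocols of the last kind are $1$-KL-private. So no argument that uses only a KL or mutual information budget can prove Theorem 1(a).

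## 3 Achievability

### 3.1 A randomizer for first and second moments

Fix a radius $r$ and a level $\varepsilon\le d$, and put $a=\sqrt{\max\{1,\varepsilon\}}$. Given $y\in\mathbb R^d$, clip it and lift it to the unit sphere of $\mathbb R^{d+1}$:
$$\bar y=y\min\{1,r/\|y\|\},\qquad v=\Big(\bar y/r,\ \sqrt{1-\|\bar y\|^2/r^2}\Big).$$
The private randomizer releases $O\in\mathbb R^{d+1}$ with density proportional to $\exp(-\|o\|^2/2+\varepsilon\mathbf 1\{\langle o,v\rangle\ge a\})$. The normalizer does not depend on $v$, so this is $\varepsilon$-differentially private.

For $b$ bits, set $\varepsilon=b$ and draw public standard Gaussian vectors $g_1,\dots,g_{2^b}$. The user sends the first index $j<2^b$ with $\langle g_j,v\rangle\ge a$, or $j=2^b$ if there is none. Set $O=g_j$.

In both cases $O$ has the law of $Tv+(I-vv^\top)g$. Here $g$ is standard Gaussian and $T$ is an independent mixture: with probability $w_0$ it is $\mathsf N(0,1)$ conditioned to exceed $a$, and otherwise it is $\mathsf N(0,1)$. The bound $\mathbb P(\mathsf N(0,1)\ge a)\ge ce^{-a^2/2}/a$ gives $w_0\ge c\min\{1,\varepsilon\}$. Hence
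$$\mathbb E[O\mid y]=\mu_1v,\quad\mathbb E[OO^\top\mid y]=I+\mu_2vv^\top,\quad\mu_1^2\gtrsim\min\{\varepsilon,\varepsilon^2\},\quad\mu_2=a\mu_1\gtrsim\varepsilon.\tag{3}$$

### 3.2 Learning and using a preconditioner

Assume $\|\theta\|\le1$, $\operatorname{tr}\Sigma\le1$ and $d\le n$. Let $\Sigma_t=\Sigma+tI$ and $k(t)=\operatorname{tr}(\Sigma\Sigma_t^{-1})$. Call a state $(t,\tilde\theta,S,\hat k)$ *valid* if
$$\tfrac12\Sigma_t\preceq S\preceq2\Sigma_t,\qquad\|\tilde\theta-\theta\|_{\Sigma_t^{-1}}\le1,\qquad1+k(t)\le\hat k\le96d.\tag{4}$$
The first phase repeatedly halves $t$ until its users run out. The second phase uses the final state. Both use the randomizer above, and Appendix C proves their guarantees.

**Lemma 1.** *Suppose $n_1\min\{1,\varepsilon^2\}\ge Cd\Lambda^4$. A sequential protocol with $n_1$ users and $O(\Lambda)$ rounds returns, with probability $1-O(\Lambda n^{-3})$, a valid state such that*
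$$d\,t\,\hat k\lesssim1+d\,D_\lambda(cn_1\varepsilon^2/d)$$
*for every profile $\lambda$ that dominates the eigenvalues of $\Sigma$.*

**Lemma 2.** *Suppose $n\min\{1,\varepsilon^2\}\ge Cd\Lambda^2$, and let $b=\min\{\varepsilon,\varepsilon^2\}$. Given a valid state, a sequential protocol with at most $n/2$ users and $O(\Lambda)$ rounds returns $\hat\theta$ in the unit ball such that, for every such profile,*
$$\mathbb E\|\hat\theta-\theta\|^2\lesssim\frac1n+\frac{A_\lambda^2+d\,t\,\hat k}{nb}.$$

**Proof of Theorem 1(b).** Give half of the users to each phase. Run the second phase at level $\varepsilon=\max\{b,\sqrt b\}$, which is permitted in each model.

Except under Rényi privacy with $s>b$, use the same level in the first phase. Then $\varepsilon^2=bs$ and $\min\{1,\varepsilon^2\}=b/s$.

In the remaining case $s=1/(\alpha-1)$. Activate each first-phase user independently with probability $p=b/(2s)$, and use level $\varepsilon=s$ for the active users. The Rényi privacy loss is at most $s\log(1-p+pe)\le b$. Except with probability $n^{-3}$, at least $nb/(10s)$ users are active.

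In all cases the first phase has $n_1\varepsilon^2\gtrsim nbs$ and $n_1\min\{1,\varepsilon^2\}\gtrsim nb/s$, so both lemmas apply. The loss is at most $4$, so the failure events contribute $O(1/n)$. ∎

## 4 Lower bounds via random slices

### 4.1 A change of measure for interactive protocols

Let $V$ be a random parameter indexing the data law $P_V$. Let $U$ be independent of $V$, and let $\widehat P_{V,U}$ be a second data law. Write $\mathbb P$ and $\widehat{\mathbb P}$ for the laws of $(V,U,Z)$ when the inputs are i.i.d. from $P_V$ and $\widehat P_{V,U}$, respectively. Expectations are under $\mathbb P$. Put
$$L_i=\frac{\widehat P_{V,U}\,q_i(Z,\cdot)}{P_V\,q_i(Z,\cdot)}.$$

**Lemma 3.** *Suppose $W_1,\dots,W_n$ are functions of $(V,U,Z)$ with*
$$0\le W_i\le L_i,\quad\mathbb EW_i\ge1-n^{-2},\quad\sum_i\mathbb P(W_i<\tfrac12)\le\tfrac1{16},\quad\sum_i\mathbb E(W_i-1)^2\le\Delta.$$
*Then $\mathbb P(\mathcal A)\ge1/4$ implies $\widehat{\mathbb P}(\mathcal A)\ge e^{-18\Delta-9}$.*

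*Proof.* By (1), $\widehat{\mathbb P}(\mathcal A)\ge\mathbb E[\mathbf 1_{\mathcal A}\prod_iW_i]$. Changing the input laws of only two users $i\ne i'$ shows similarly that $\mathbb E[W_iW_{i'}]\le1$. Thus $\mathbb E(W_i-1)(W_{i'}-1)\le2n^{-2}$, and $\mathbb E(\sum_i(W_i-1))^2\le\Delta+2$.

By Markov's inequality, $\mathcal A$ has a subset of probability at least $1/16$ on which
$$\min_iW_i\ge\tfrac12,\qquad\Big|\sum_i(W_i-1)\Big|\le4\sqrt{\Delta+2}\le2\Delta+6,\qquad\sum_i(W_i-1)^2\le16\Delta.$$
Now use $\log x\ge(x-1)-(x-1)^2$ for $x\ge1/2$. ∎

The bound on the cross terms is a finite-difference form of the orthogonality of scores in blackboard protocols [3].

### 4.2 Information bounds for slices

Let $V=(\theta,B)$ with $B\in\mathbb R^{d\times m}$, and let $P_V$ be the law of $\theta+B\xi$ for $\xi\sim\mathsf N(0,I_m)$. Split the coordinates of $\xi$ into blocks of sizes $k_1,\dots,k_H\ge3$. Write block $h$ as $\nu_h\omega_h$, where $\nu_h$ is its norm and $\omega_h$ its direction.

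Fix a block $h$ and an offset $0<\delta<\sqrt{k_h}/2$. Let $U\in\mathbb R^m$ be a uniform unit vector supported on that block. We define $\widehat P_{V,U}$ by changing only block $h$:

- Condition $\nu_h$ on the event $E=\{\nu_h\ge\sqrt{k_h}/2\}$.
- Draw $\omega_h$ uniformly from the slice $\{\omega:\langle U,\omega\rangle=\delta/\nu_h\}$ of the unit sphere.

Under $\widehat{\mathbb P}$, every user has $\langle U,\xi\rangle=\delta$.

**Theorem 2.** *Let Assumption A1 hold, let $n\ge C$, and fix any prior on $V$. There are weights $p_h\ge0$ with $\sum_hp_h\le1$ such that, for every $h$ and $\delta$ satisfying*
$$(1+\delta^2)\,s\Lambda^2\le c_0k_h,\tag{5}$$
*the conditions of Lemma 3 hold with*
$$\Delta=1+Cnp_h\left(\frac{b\delta^2}{k_h}+\frac{bs}{k_h^2}\right).$$
*Here $c_0>0$ is a numerical constant.*

The first term in parentheses comes from the shift of the slice, and the second from its missing variance. The weights say that a protocol must divide its information among the blocks. We prove the theorem in Appendix B.

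### 4.3 From slices to estimation error

Take $m\le d/2$. Let $\theta\sim\mathsf N(0,\sigma^2I)$, and let the columns of $B$ in block $h$ be $\mathsf N(0,\sigma_h^2I)$, all independently. For an estimator $\hat\theta(Z)$, let $\mathfrak m$ be a median under $\mathbb P$ of the squared distance from $\hat\theta-\theta$ to the column space of $B$.

**Lemma 4.** *If (5) holds and $\delta\sigma_h\le\sigma$, then $\mathfrak m\ge c\,d\,\delta^2\sigma_h^2e^{-72\Delta/d}$, with $\Delta$ as in Theorem 2.*

*Proof.* Assume $\sigma_h>0$. Write $\hat\theta-\theta=B\eta+e$, where $e$ is orthogonal to the columns of $B$ and $\eta$ has minimal norm. Let
$$\mathcal A=\{\|e\|^2\le\mathfrak m,\ \langle U,\eta\rangle\le0\}.$$
Under $\mathbb P$, the vector $U$ is symmetric and independent of $(V,Z)$. So $\mathbb P(\mathcal A)\ge1/4$.

Put $w=BU$, $B'=B-wU^\top$ and $y=\theta+\delta w$. A sliced observation equals $y+B'\xi$, so $\widehat P_{V,U}$ depends only on $(U,y,B')$. Given $U$, the variables $\theta,w,B'$ are independent. Therefore, under $\widehat{\mathbb P}$ and given $(U,y,B',Z)$, the vector $w$ is Gaussian with covariance
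$$\frac{\sigma^2\sigma_h^2}{\sigma^2+\delta^2\sigma_h^2}I\succeq\frac{\sigma_h^2}2I.$$

On the other hand,
$$\hat\theta-y=B'\eta+(\langle U,\eta\rangle-\delta)w+e.$$
On $\mathcal A$, this places $w$ within $\sqrt{\mathfrak m}/\delta$ of the span of $\hat\theta-y$ and the columns of $B'$. That span is determined by $(U,y,B',Z)$ and has dimension at most $m\le d/2$. Anderson's inequality and the bound $\mathbb P(\chi^2_N\le xN)\le(3x)^{N/2}$ give
$$\widehat{\mathbb P}(\mathcal A)\le\min\left\{1,\frac{12\,\mathfrak m}{d\delta^2\sigma_h^2}\right\}^{d/4}.$$
Comparing with Lemma 3 gives the claim. ∎

Appendix A applies Lemma 4 to dyadic blocks of the spectrum to obtain Theorem 1(a).

## 5 Conclusion

For Gaussian mean estimation, Theorem 1 describes the transition from the worst-case rate to the rate that correlation eventually permits. Differential privacy at level $\varepsilon\ge1$ and communication of about $\varepsilon$ bits have the same rates throughout this transition. A mutual information budget of the same size can be polynomially more useful.

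Our lower bounds do not cover KL privacy itself or approximate differential privacy, and we have not determined the risk when (2) fails. The corresponding theory for heavy-tailed or discrete data also remains open.

## Appendix A. Proof of Theorem 1(a)

Let $\mathcal R$ be the supremum of the risk over $\mathcal P_\lambda$. We include any randomness of the estimator in $Z$. Condition (2) implies that $n$ is large and that $d\le\min\{n,nb\}$.

### A.1 The terms present for known covariance

Take $\Sigma=\operatorname{diag}(\lambda)$, discard the coordinates with $\lambda_j=0$, and write $X_i=\theta+\Sigma^{1/2}\xi_i$. The score of $Z$ for $\theta_j$ is $\lambda_j^{-1/2}\sum_i\mathbb E_\theta[\xi_{ij}\mid Z]$. By (1), the $\xi_i$ are independent given $Z$, so the summands are orthogonal. The Fisher information is therefore $J_j/\lambda_j$, where
$$J_j=\sum_i\mathbb E_\theta\big(\mathbb E_\theta[\xi_{ij}\mid Z]\big)^2\le n.$$
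The squared norm of the mean of a distribution is at most twice its KL divergence from $\mathsf N(0,I)$. With A1, this gives $\sum_jJ_j\le2nb$.

Put independent squared-cosine priors on $\theta_j\in[-d^{-1/2},d^{-1/2}]$. Each has Fisher information $\pi^2d$. Writing $\bar J_j$ for prior averages, the van Trees inequality [13] and Cauchy–Schwarz give
$$\mathcal R\ge\sum_j\frac{\lambda_j}{\bar J_j+\pi^2d\lambda_j}\ge\max\left\{\frac1{n+\pi^2d},\ \frac{A_\lambda^2}{2nb+\pi^2d}\right\}\gtrsim\frac1n+\frac{A_\lambda^2}{nb}.\tag{6}$$

### A.2 The cost of unknown covariance

Let $k_0=2s\Lambda^2/c_0$. Take as block sizes the powers of two in $[k_0,d/4]$, in increasing order. Then $m\le d/2$ and $H\le2\Lambda$. If there are no blocks, (7) below is trivial. Otherwise use the prior of Section 4.3 with
$$\sigma^2=\frac1{8d},\qquad\sigma_h^2=\frac{\lambda_{2k_h}}{25d}.$$

With probability at least $7/8$ we have $\|\theta\|\le1$. With probability at least $7/8$, the standard Gaussian matrix underlying $B$ has norm at most $5\sqrt d$. On the latter event, each column index $j$ in block $h$ satisfies $\lambda_j(BB^\top)\le\lambda_{2k_h}\le\lambda_j$, because $j<2k_h$. So $P_V\in\mathcal P_\lambda$ with probability at least $3/4$, and $\mathcal R\ge\mathfrak m/4$.

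Increase each weight from Theorem 2 by $1/H$, so that $p_h\ge1/H$ and $\sum_hp_h\le2$. For block $h$ choose
$$\delta^2=\frac{dk_h}{nb\,p_h}.$$
By (2), $\delta^2s\Lambda^2/k_h\le2ds\Lambda^3/(nb)\le c_0/2$. Together with $k_h\ge k_0$, this gives (5). Since $k_h\lambda_{2k_h}\le1$, we also have $\delta^2\sigma_h^2\le H/(nb)\le\sigma^2$. Finally, $\Delta/d\le C(1+p_hR/k_h^2)$. Lemma 4 yields
$$p_h\,\mathfrak m\gtrsim\frac d{nb}\,k_h\lambda_{2k_h}\exp(-Cp_hR/k_h^2).$$
The median $\mathfrak m$ does not depend on $h$, so summing gives
$$\mathcal R\gtrsim\frac d{nb}\sum_h\ \sum_{2k_h\le j<4k_h}\lambda_j\exp(-Cp_hR/k_h^2).\tag{7}$$

Set $\rho_j=Cp_hR/k_h^2$ for $2k_h\le j<4k_h$, and $\rho_j=0$ for other $j$. Then add $\log d$ to $\rho_j$ for every $j\le4k_0$. By (2),
$$\sum_jj\rho_j\lesssim R+k_0^2\log d\lesssim R+s^2\Lambda^5\lesssim R.$$
Every index in $(4k_0,d/2]$ appears in (7). The indices $j\le4k_0$ contribute at most $1/d$ to $\sum_j\lambda_je^{-\rho_j}$. The indices $j>d/2$ contribute at most $2A_\lambda^2/d$, because $\sqrt{\lambda_j}\le A_\lambda/j$. Since $A_\lambda\ge1$,
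$$\frac{d\,D_\lambda(CR)}{nb}\lesssim\mathcal R+\frac{A_\lambda^2}{nb}.$$
Combining this with (6) finishes the proof. ∎

## Appendix B. Proof of Theorem 2

### B.1 Facts about spherical harmonics

All spheres carry the uniform probability measure. For a function $f$ on the product of the $H$ spheres and $\ell\ge1$, let $f_{h,\ell}$ be the degree-$\ell$ harmonic component of its marginal on sphere $h$. These components are mutually orthogonal.

Beckner [5] proves that the Poisson operator, which multiplies degree-$\ell$ harmonics by $r^\ell$, is a contraction from $L^2$ to $L^q$ when $q\ge2$ and $r^2\le1/(q-1)$. This property tensorizes. So any sum $g$ of degree-$\ell$ harmonics on the individual spheres satisfies
$$\|g\|_q\le(q-1)^{\ell/2}\|g\|_2.\tag{8}$$

By the Funk–Hecke formula [4], the average of a bounded $f$ over the slice $\{\langle u,\omega_h\rangle=x\}$ is, as an $L^2$ function of $u$,
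$$\mathcal T_xf(u)=\int f+\sum_{\ell\ge1}G_\ell(x)f_{h,\ell}(u).\tag{9}$$
Write $k=k_h$. Laplace's formula [4] states that $G_\ell(x)=\mathbb E(x+\mathrm i\sqrt{1-x^2}\,\zeta)^\ell$, where $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^{k-1}$.

The quantity in parentheses has modulus at most one. By (8), $\|\zeta\|_\ell^2\le\ell/k$ for $2\le\ell\le k$. Minkowski's inequality therefore gives
$$G_1(x)=x,\qquad G_{\ell'}(x)^2\le(x^2+\ell/k)^\ell\quad\text{for }\ell'\ge\ell,\ 2\le\ell\le k.\tag{10}$$

### B.2 A level inequality for Rényi information

**Lemma 5.** *Let $f$ be a probability density on the product of spheres. Put $\eta=\int f^{1+1/s}-1$ and $\tilde f=\min\{f,n^{6s}\}$. There is a numerical constant $C_0$ such that, for all $\ell\ge1$,*
$$\sum_h\|\tilde f_{h,\ell}\|_2^2\le\min\left\{\eta\,(C_0s)^\ell,\ C_0^\ell(1+s\Lambda/\ell)^\ell\right\}.$$

*Proof.* Assume the left side is nonzero, and normalize $\sum_h\tilde f_{h,\ell}$ to a unit vector $g$ in $L^2$. The left side equals $\langle\tilde f,g\rangle^2=\langle\tilde f-1,g\rangle^2$.

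Put $F=|g|^{2/\ell}$ and $c=1/(4e)$. By (8), $\int(\ell F)^j\le\ell^j+(2j)^j$ for integers $j\ge1$. Summing the exponential series gives $\int e^{c\ell F}\le e^{c\ell}+2$. By considering whether $\log x\ge c\ell F/2$, we have for all $x\ge0$ that
$$xg^2\le(2/c)^\ell\left[x(\log^+x/\ell)^\ell+e^{c\ell F}\right].$$
Consequently,
$$\int\tilde fg^2\le C^\ell\left(1+\int\tilde f\,(\log^+\tilde f/\ell)^\ell\right).\tag{11}$$
The second claimed bound follows, since $\langle\tilde f,g\rangle^2\le\int\tilde fg^2$ and $\log\tilde f\le6s\Lambda$.

For the first bound, let $\varphi(x)=x(x^{1/s}-1)-(x-1)/s$, so that $\int\varphi(f)=\eta$. For all $x\ge0$,
$$s\varphi(x)\ge x\log x-x+1\ge\frac{(x-1)^2}{2(x+1)}.$$
For $x\ge e^2$,
$$\varphi(x)\ge\frac x2(x^{1/s}-1)\ge\frac x2\Big(\frac{\log x}{s\ell}\Big)^\ell.$$
The first inequality gives $\int(\tilde f-1)^2/(\tilde f+1)\le2\min\{1,s\eta\}$. The second and (11) give $\int(\tilde f+1)g^2\le C^\ell(1+s^\ell\eta)$. By Cauchy–Schwarz,
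$$\langle\tilde f-1,g\rangle^2\le2C^\ell\min\{1,s\eta\}(1+s^\ell\eta)\le4C^\ell s^\ell\eta.\qquad∎$$

### B.3 Construction of the weights and the variables $W_i$

Fix a user $i$, with block norms $\nu=(\nu_1,\dots,\nu_H)$. Let $f^i$ be the posterior density of that user's directions given $(V,\nu,Z)$. By (1), it equals $q_i(Z,\theta+B\xi)$ divided by its average $\bar q(\nu)$ over the directions.

Given $(V,\nu)$, the inputs are independent, so A1 applies. Since $b\le s$, the quantities of Lemma 5 satisfy
$$\mathbb E\eta\le e^{b/s}-1\le2b/s,\qquad\mathbb E\int(f^i-\tilde f^i)\le3n^{-6}.\tag{12}$$
Define
$$p_h=\sum_{\ell\ge1}2^{-\ell}\,\frac{\sum_i\mathbb E\|\tilde f^i_{h,\ell}\|_2^2}{2n(b/s)(C_0s)^\ell}.$$
Lemma 5 gives $\sum_hp_h\le1$. These weights do not depend on $\delta$.

Now fix $h$ and $\delta$ satisfying (5). Write $k=k_h$ and $\tau=2\delta/\sqrt k$, and set
$$Y_i=\mathbf 1_E\,\mathcal T_{\delta/\nu_h}\tilde f^i(U),\qquad W_i=\mathbb E[Y_i\mid V,U,Z].$$
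The posterior density of $\nu$ given $(V,Z)$, relative to its prior law, is $\bar q(\nu)/P_Vq_i$. The definition of the sliced law thus gives
$$L_i\ge\frac{\mathbb E[\mathbf 1_E\mathcal T_{\delta/\nu_h}f^i(U)\mid V,U,Z]}{\mathbb P(E)}\ge W_i\ge0.$$

Under $\mathbb P$, the vector $U$ is uniform and independent of $(V,\nu,Z)$. Also $\mathbb P(E^c)\le e^{-k/4}\le n^{-6}$. By (9) and (12), $\mathbb EW_i\ge1-4n^{-6}$.

### B.4 Variance and lower tail

Work on $E$, where $\delta/\nu_h\le\tau$. Let $v_\ell=G_\ell(\delta/\nu_h)^2\|\tilde f^i_{h,\ell}\|_2^2$ and $\ell_*=\lceil12s\Lambda\rceil$. For small enough $c_0$, condition (5), inequality (10) and the second bound of Lemma 5 give
$$v_\ell\le\big(Cs\Lambda(\tau^2+1/k)\big)^\ell\le(10^{-4}/\Lambda)^\ell\qquad(1\le\ell\le\ell_*).\tag{13}$$
Since $\tau^2+\ell_*/k\le1/e$ and $\|\tilde f^i\|_2^2\le n^{6s}$,
$$\sum_{\ell>\ell_*}v_\ell\le e^{-\ell_*}n^{6s}\le n^{-6}.\tag{14}$$

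*Variance.* By (13) and (14), the degrees above $\Lambda$ contribute $O(n^{-6})$. Jensen's inequality, (9) and (12) give
$$\mathbb E(W_i-1)^2\le Cn^{-6}+\tau^2\,\mathbb E\|\tilde f^i_{h,1}\|_2^2+\sum_{2\le\ell\le\Lambda}(\tau^2+\ell/k)^\ell\,\mathbb E\|\tilde f^i_{h,\ell}\|_2^2.$$
For $2\le\ell\le\Lambda$, condition (5) gives $C_0s(\tau^2+\ell/k)\le1/8$ and $s\tau^2\le1$. Therefore
$$\frac bs\big(C_0s(\tau^2+\ell/k)\big)^\ell\lesssim8^{-\ell}\ell^2\,bs\,(\tau^4+k^{-2})\lesssim2^{-\ell}(b\tau^2+bs/k^2).$$
The corresponding coefficient for $\ell=1$ is $C_0b\tau^2$. Summing over $i$ and using the definition of $p_h$ gives the stated $\Delta$.

*Lower tail.* Condition on $(V,\nu,Z)$ with $E$ holding, and let $q=3\Lambda$. By (8) and (13), the part of (9) with $1\le\ell\le\ell_*$ has $L^q$ norm at most
$$\sum_{\ell\ge1}(3\cdot10^{-4})^{\ell/2}<\frac1{12e}.$$
Its absolute value therefore exceeds $1/12$ with probability at most $n^{-3}$. By (14), the part with $\ell>\ell_*$ does so with probability $O(n^{-6})$.

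By (12), the constant term is below $11/12$ with unconditional probability $O(n^{-6})$. Hence $\mathbb P(Y_i<3/4)\le Cn^{-3}$.

Since $Y_i\ge0$, the event $W_i<1/2$ forces $\mathbb P(Y_i<3/4\mid V,U,Z)\ge1/3$. Markov's inequality gives $\sum_i\mathbb P(W_i<1/2)\le Cn^{-2}\le1/16$. ∎

## Appendix C. Proofs of achievability

We use a standard consequence of Bernstein's inequality and a net argument [19, Ch. 4]. Take $m\ge d+\Lambda$ i.i.d. vectors in $\mathbb R^d$ whose projections on unit vectors have sub-Gaussian norm at most $K_0$. With probability $1-O(n^{-3})$, their sample mean is within $CK_0\sqrt{(d+\Lambda)/m}$ of its expectation. With the same probability, their sample second-moment matrix is within $CK_0^2\sqrt{(d+\Lambda)/m}$ of its expectation in operator norm.

We write $O^\circ$ for the first $d$ coordinates of $O$, and $\operatorname{avg}$ for an average over the users of one round.

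### C.1 Proof of Lemma 1

Let $K(t)=1+\varepsilon+k(t)\le3d$. We maintain (4) together with $K(t)\le\hat k\le32K(t)$. These hold initially for $(t,\tilde\theta,S,\hat k)=(1,0,I,2+\varepsilon)$.

**One round.** Take $m=\lceil C_2(d+\Lambda)\hat k^2/\varepsilon^2\rceil$ new users. Each applies the randomizer, with $r^2=C_1\hat k$, to
$$Y=S^{-1/2}(X-\tilde\theta)\sim\mathsf N(u,\Gamma).$$
Here $\|u\|^2\le2$, $\Gamma\preceq2I$ and $k(t)/2\le\operatorname{tr}\Gamma\le2k(t)$. So $\mathbb P(\|Y\|>r)\le2/C_1$. By Cauchy–Schwarz and Gaussian fourth moments, clipping changes $\mathbb EY$ and $\mathbb EYY^\top$ by $O(C_1^{-1/2})$ in norm. It changes $\mathbb E\|Y\|^2$ by $O(C_1^{-1/2}\hat k)$.

By (3), the statistics
$$\frac r{\mu_1}\operatorname{avg}O^\circ,\qquad\frac{r^2}{\mu_2}\big(\operatorname{avg}O^\circ O^{\circ\top}-I\big),\qquad r^2-\frac{r^2}{\mu_2}\big(\operatorname{avg}O_{d+1}^2-1\big)$$
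are unbiased for $\mathbb E\bar Y$, $\mathbb E\bar Y\bar Y^\top$ and $\mathbb E\|\bar Y\|^2$.

The variable $(|T|-a)_+$ has sub-Gaussian norm $O(1)$. For unit $z$ we have $|\langle z,\bar Y\rangle|\le\min\{r,|\langle z,Y\rangle|\}$, and $a\le r$. Hence $\langle z,O^\circ\rangle$ has sub-Gaussian norm $O(1)$, while $O_{d+1}$ has sub-Gaussian norm $O(a)$. Since $r/\mu_1\le r^2/\mu_2\lesssim r^2/\varepsilon$, the first two statistics have error $O(C_1/\sqrt{C_2})$ with probability $1-O(n^{-3})$. The third has error $O(a^2C_1/\sqrt{C_2})$, and $a^2\le\hat k$.

Choose $C_1$ and then $C_2$ large. We obtain estimates $\hat u$ and $\hat\Gamma$ with errors at most $1/16$, and an estimate $\hat e$ of $\mathbb E\|Y\|^2$ with error at most $\hat k/128\le K(t)/4$. The next state is
$$\Big(t/2,\quad\tilde\theta+S^{1/2}\hat u,\quad S^{1/2}\hat\Gamma S^{1/2}+\tfrac t2I,\quad8(\hat e+1+\varepsilon)\Big).$$
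Because $S\preceq4\Sigma_{t/2}$, the first two conditions of (4) persist. Moreover, $\hat e+1+\varepsilon\in[K(t)/4,4K(t)]$ and $K(t)\le K(t/2)\le2K(t)$. So the condition on $\hat k$ persists too.

Stop when $t\le d^{-2}$, or when too few users remain for the next round. There are $O(\Lambda)$ rounds. If $S$ ever fails to be positive definite, or $\hat k\notin[1+\varepsilon,96d]$, the whole protocol outputs $0$. This happens only on the failure event.

**The final level.** If $t\le d^{-2}$, then $dt\hat k\le96$ and we are done. This always occurs when $\Lambda>d$, since all rounds together then need $O(\Lambda^4/\varepsilon^2)$ users.

Otherwise $\Lambda\le d$ and the users ran out. The round at level $t'$ costs $O\big(d\,k(t')^2/\varepsilon^2+d/\min\{1,\varepsilon^2\}\big)$ users. Put $R_1=n_1\varepsilon^2/d$. The hypothesis on $n_1$ implies, for a numerical $c_1>0$, that
$$\sum_{t'\in\{1,1/2,\dots,t\}}k(t')^2\ge c_1R_1.$$

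Let $u_j(t')=\min\{1,\lambda_j/t'\}$ and $\bar k=\sum_ju_j(t)$. We have $k(t')\le\sum_ju_j(t')$ and $\sum_{t'}u_j(t')\le\log_2^+(\lambda_j/t)+3u_j(t)$. Expand each square over pairs $i\le j$ and bound $u_i(t')$ by $u_i(t)$. This gives
$$c_1R_1\le3\sum_jj\log^+(\lambda_j/t)+6\bar k^2.\tag{15}$$

Let $\rho$ attain $D=D_\lambda(cR_1)$, and put $x=D/t$. We have
$$u_j(t)\le\min\{1,\rho_j\}+\lambda_je^{-\rho_j}/t,\qquad\log^+(\lambda_j/t)\le\rho_j+\lambda_je^{-\rho_j}/t.$$
Splitting at $j=\sqrt{cR_1}$ shows that $\sum_j\min\{1,\rho_j\}\le2\sqrt{cR_1}$. So $\bar k\le2\sqrt{cR_1}+x$.

Only indices $j\le\bar k$ contribute to the sum in (15), so that sum is at most $cR_1+\bar kx$. Thus $c_1R_1\le75cR_1+18x^2$. Taking $c=c_1/150$ gives $\sqrt{R_1}\lesssim x$. Since $1+\varepsilon\lesssim\sqrt{R_1}$, we conclude that
$$t\hat k\le32t(1+\varepsilon+\bar k)\lesssim tx=D.\qquad∎$$

### C.2 Proof of Lemma 2

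**The preconditioner.** Let $S_j$ and $\lambda'_j$ be the eigenvalues of $S$ and $\Sigma$. Define
$$\hat A=\hat k\sqrt t+\sum_{j:S_j>4t}\sqrt{S_j},\qquad M^{-1}=(\hat kS)^{-1}+(\hat AS^{1/2})^{-1}.$$
By (4), $S_j>4t$ implies $S_j\le4\lambda_j'$. So $\hat A\le\hat k\sqrt t+2A_\lambda$, and
$$\operatorname{tr}M\le4dt\hat k+\hat A^2\lesssim A_\lambda^2+dt\hat k.\tag{16}$$

Similarly, $S_j\le4t$ implies $\lambda_j'+t\le8t$. Operator monotonicity of the square root gives
$$\operatorname{tr}(S^{-1/2}\Sigma)\le\sqrt2\sum_j\frac{\lambda_j'}{\sqrt{\lambda_j'+t}}\le2\sum_{S_j>4t}\sqrt{S_j}+4\sqrt t\,k(t)\le4\hat A.$$
Hence $\Gamma=M^{-1/2}\Sigma M^{-1/2}$ has trace at most $6$. Also $\sqrt{S_1}\le2\hat A$, so $M^{-1}\preceq3S^{-1}$ and $\|\tilde\theta-\theta\|^2_{M^{-1}}\le6$.

**The iteration.** Start from $\theta_0=\tilde\theta$ and use $J=\lceil\Lambda\rceil$ rounds. Round $l$ has $m_l=\lfloor\frac n8(J^{-1}+2^{l-J})\rfloor$ users, for a total of at most $3n/8$. They apply the randomizer with $r=10$ to $M^{-1/2}(X-\theta_{l-1})$, and we set
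$$\theta_l=\theta_{l-1}+(r/\mu_1)\,M^{1/2}\operatorname{avg}O^\circ.$$
The output is the projection of $\theta_J$ onto the unit ball.

Let $e_l=M^{-1/2}(\theta-\theta_l)$. Then $e_l=\Psi(e_{l-1})+N_l$, where $N_l$ is conditionally centered and
$$\Psi(e)=\mathbb E\big[(e+\zeta)\chi(\|e+\zeta\|^2)\big],\qquad\zeta\sim\mathsf N(0,\Gamma),\qquad\chi(x)=(1-r/\sqrt x)_+.$$
The function $\chi$ is $1/(2r^2)$-Lipschitz. For $\|e\|\le3$, Markov's inequality gives $\mathbb E\chi(\|e+\zeta\|^2)\le0.15$. Symmetrizing $\zeta\mapsto-\zeta$ in the term $\mathbb E[\zeta\chi]$ gives, for every vector $z$,
$$|\langle z,\Psi(e)\rangle|\le0.15\,|\langle z,e\rangle|+0.01\,\|z\|_\Gamma\|e\|_\Gamma.\tag{17}$$

In particular, $\|\Psi(e)\|\le1$ when $\|e\|\le3$. The terms averaged in $N_l$ have sub-Gaussian norm $O(1/\min\{1,\varepsilon\})$. By the hypothesis on $n$, we have $\|N_l\|\le2$ with probability $1-O(n^{-3})$. So the event $\mathcal G_l=\{\max_{l'\le l}\|e_{l'}\|\le3\}$ has probability $1-O(\Lambda n^{-3})$.

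**The second moment.** Put $\Omega=I/b+\Gamma$. Let $x_l$ be the least number with $\mathbb E[e_le_l^\top\mathbf 1_{\mathcal G_l}]\preceq x_l\Omega$, so that $x_0\le6b$.

The clipped input has second moment at most $r^2I$, and also at most $\Gamma+e_{l-1}e_{l-1}^\top$. By (3), and because $\mu_2/\mu_1^2\lesssim1+1/b$, the conditional covariance of $N_l$ is at most $C(\Omega+e_{l-1}e_{l-1}^\top)/m_l$.

Since $\operatorname{tr}\Gamma\le6$, we have $\|z\|_\Gamma^2\operatorname{tr}(\Gamma\Omega)\le36\|z\|_\Omega^2$. So (17) and Minkowski's inequality yield
$$x_l\le(0.21)^2x_{l-1}+\frac{C(1+x_{l-1})}{m_l}\le\frac{x_{l-1}}8+\frac C{m_l}.$$
As $m_l\gtrsim n2^{l-J}$, $8^{-J}\le n^{-2}$ and $b\le n$, we obtain $x_J\lesssim1/n$. Therefore
$$\mathbb E\big[\|\theta_J-\theta\|^2\mathbf 1_{\mathcal G_J}\big]\lesssim\frac{\operatorname{tr}(M\Omega)}n=\frac{\operatorname{tr}M}{nb}+\frac{\operatorname{tr}\Sigma}n.$$
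Projection does not increase the error, and it bounds the loss by $4$ outside $\mathcal G_J$. Inequality (16) completes the proof. ∎
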